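# The K-theoretic Selberg trace formula for all classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mesland, Şengün and Wang proved a K-theoretic Selberg trace formula for those classes in $K_0(C^*G)$ whose restriction to a uniform lattice $\Gamma$ lifts to $\ell^1\Gamma$. We prove a formula for every class, for uniform lattices in any rank and for all lattices in real rank one. Its geometric side has a new term, carried by arbitrarily long closed geodesics. In rank one we also prove that restriction to any lattice is injective on the non-tempered part of $K_0(C^*G)$. Consequently, in rank one the lifting hypothesis holds exactly for the indices of Dirac operators.

## 1. Known results and new results

Let $G$ be a connected semisimple Lie group with finite centre and $K$ a maximal compact subgroup. Let $X=G/K$ have base point $o$, and put $|g|=d(o,go)$. Let $\Gamma$ be a lattice, and let $m_\Gamma(\pi)$ be the multiplicity of $\pi\in\widehat G$ in the discrete spectrum of the representation $R$ on $L^2(\Gamma\backslash G)$.

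Each $\pi\in\widehat G$ maps the full algebra $C^*G$ into the compact operators, and so defines $\pi_*:K_0(C^*G)\to\mathbb Z$. Write $\lambda$ for the regular representation, and put
$$I_G=\ker(C^*G\to C^*_rG),\qquad I_\Gamma=\ker(C^*\Gamma\to C^*_r\Gamma).$$
For $\gamma\in\Gamma$ put
$$\ell(\gamma)=\inf_{w\in X}d(w,\gamma w),\qquad v_\gamma=\operatorname{vol}(\Gamma_\gamma\backslash G_\gamma),\qquad O_\gamma(f)=\int_{G_\gamma\backslash G}f(y^{-1}\gamma y)\,dy .$$

### Previous results

For uniform $\Gamma$, Mesland, Şengün and Wang construct a map $\operatorname{res}:K_0(C^*G)\to K_0(C^*\Gamma)$. Their main theorem [MSW, Theorem 4.13] assumes
$$\operatorname{res}(x)=\iota_*(y)\ \text{ for some } y\in K_0(\ell^1\Gamma),\tag{H}$$
where $\iota:\ell^1\Gamma\to C^*\Gamma$ is the inclusion. It concludes that
$$\sum_\pi m_\Gamma(\pi)\pi_*(x)=\sum_{(\gamma)}\tau_{\gamma,*}(y),\tag{1}$$
where $\tau_\gamma$ sums coefficients over the conjugacy class $(\gamma)$. Hypothesis (H) holds for indices of Dirac operators.

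For non-uniform lattices in rank one, Barbasch and Moscovici [BM] computed the $L^2$-index of Dirac operators. Guo, Hochs and Wang [GHW] gave a K-theoretic version, and Song [So] included Hecke operators. Wang and Wu [WWu] treat certain Dolbeault operators for Hilbert modular groups. All these results concern index classes. The $\ell^1$-Bass theorem announced in [OA] reduces sums like the right side of (1) to torsion classes for every discrete group, but it does not address (H).

By the Connes–Kasparov theorem [La, CEN], every $x\in K_0(C^*G)$ is uniquely a sum
$$x=\operatorname{Ind}_G(D_W)+x_\infty,\qquad \lambda_*x_\infty=0.\tag{2}$$
Here $D_W$ is the Dirac operator on $X$ twisted by a virtual module $W$, with $W=0$ if $\dim X$ is odd. The same theorem shows that $\lambda_*$ is onto in degree one. Hence the kernel of $\lambda_*$ in degree zero is $K_0(I_G)$. This paper is about that summand.

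### Test functions

Let $e$ range over the idempotent measures on $K$ attached to finite sets of $K$-types. Put $\mathcal H_e=eC_c^\infty(G)e$ and $\mathcal H=\bigcup_e\mathcal H_e$.

A *representative* of $x\in K_0(C^*G)$ is an element $b=q+u$, with $q\in M_k(\mathbb C)$ a projection and $u=u^*\in M_k(\mathcal H_e)$, such that:

- $d:=b-b^2$ has norm at most $1/8$ in $M_k(C^*G)$;
- $x=[p]-[q]$, where $p=1_{(1/2,\infty)}(b)$.

Every class has a representative, because $\mathcal H$ is dense in $C^*G$. With $\operatorname{tr}$ the matrix trace, define
$$F_j=\binom{2j}{j}\Big(b-\frac12\Big)d^{\,j},\qquad f_n=\operatorname{tr}(u+F_1+\dots+F_n)\in\mathcal H_e .$$
These functions do not depend on $\Gamma$. If $u$ is supported in $\{|g|\le r_0\}$, then $f_n$ is supported in $\{|g|\le(2n+1)r_0\}$.

### New results

Write $\operatorname{ind}D_{W,\Gamma}$ for the $L^2$-index of $D_W$ on $\Gamma\backslash X$. This is the quantity computed in [MSW, BM, GHW, So].

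**Theorem A.** *Suppose that $\Gamma$ is uniform, or that $G$ is simple of real rank one and $\Gamma$ is any lattice. For every $x\in K_0(C^*G)$ the limit*
$$\Lambda_\Gamma(x)=\lim_{n\to\infty}\ \sum_{(\gamma):\ \ell(\gamma)>0}v_\gamma\,O_\gamma(f_n)$$
*exists and is independent of the representative, and*
$$\boxed{\ \sum_{\pi\in\widehat G}m_\Gamma(\pi)\,\pi_*(x)=\operatorname{ind}D_{W,\Gamma}+\Lambda_\Gamma(x).\ }\tag{3}$$
*Moreover:*

1. *$\Lambda_\Gamma$ is an integer-valued homomorphism that vanishes on index classes. Each individual term $O_\gamma(f_n)$ with $\ell(\gamma)>0$ tends to $0$.*
2. *If $\Gamma$ is uniform, then $\operatorname{ind}D_{W,\Gamma}=\sum v_\gamma\lim_nO_\gamma(f_n)$, summed over the classes of finite order.*
3. *There is a constant $C$, depending only on $b$, such that for all uniform $\Gamma$ and all $n\ge1$,*
$$\Big|\sum_\pi m_\Gamma(\pi)\pi_*(x)-\sum_{(\gamma)}v_\gamma O_\gamma(f_n)\Big|\le C\,2^{-n}N_\Gamma ,$$
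*where $N_\Gamma=\int_{\Gamma\backslash G}\#\{\gamma\in\Gamma:|y^{-1}\gamma y|\le4r_0\}\,dy$.*

By part 3, the spectral side is the integer nearest to a finite sum over classes of length $O(\log(2+N_\Gamma))$.

**Theorem B.** *Let $G$ be simple of real rank one and let $\Gamma$ be any lattice, uniform or not. The Mackey–Rieffel bimodule defines a homomorphism*
$$\operatorname{res}:K_0(I_G)\longrightarrow K_0(C^*\Gamma)$$
*with $\mathbf 1_*\circ\operatorname{res}=\Lambda_\Gamma$, where $\mathbf 1$ is the trivial representation. This homomorphism is injective.*

Thus every lattice detects every non-tempered class, even one on which the spectral side vanishes. Together the two theorems determine the range of the earlier formula.

**Corollary C.** *Let $\Gamma$ be uniform.*

1. *(H) holds if and only if $\operatorname{res}(x_\infty)=0$. In that case $\Lambda_\Gamma(x)=0$, and (3) reduces to (1).*
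2. *If $G$ is simple of real rank one, (H) holds if and only if $x$ is an index class. For $G=Sp(n,1)$ with $n\ge3$, the complementary summand $K_0(I_G)$ has infinite rank.*
3. *If $G$ is simple and noncompact, $\Lambda_\Gamma$ vanishes identically if and only if $G$ does not have property (T).*

The introduction and Remark 4.14 of [MSW] assert that (H) can simply be dropped when $\Gamma$ is hyperbolic. We show in §7 that this fails in $Sp(n,1)$, $n\ge2$, so the new term is necessary there too.

We do not treat non-uniform lattices of higher rank, and we do not know whether Theorem B holds for simple groups of higher rank.

## 2. Standard facts

Let $\Xi$ be Harish-Chandra's spherical function. His Schwartz algebra $\mathcal C(G)$ has the seminorms
$$\sup_g\ (1+|g|)^N\,\Xi(g)^{-1}\,|(Y_1*f*Y_2)(g)|,\qquad Y_1,Y_2\in U(\mathfrak g).$$

**(F1)** The algebra $\mathcal C(G)$ is continuously and densely embedded in $C_r^*G$, and is closed under holomorphic functional calculus [HW, Theorem 2.3].

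Call a functional $T$ on $\mathcal H$ a *tempered trace* if it kills commutators and is Schwartz-continuous on each $\mathcal H_e$. By (F1), $K_0(C_r^*G)=\varinjlim_eK_0(e\mathcal C(G)e)$. So a tempered trace induces $T_*:K_0(C^*_rG)\to\mathbb C$.

**(F2)** For semisimple $\gamma$ and large $N$, the integral $O_\gamma\big((1+|\cdot|)^{-N}\Xi\big)$ is finite [HC, Theorem 6]. In particular $O_\gamma$ is a tempered trace.

**(F3)** (Selberg principle.) If $\Gamma$ is as in Theorem A and $\gamma\in\Gamma$ has $\ell(\gamma)>0$, then $(O_\gamma)_*=0$. Indeed, $K_0(C_r^*G)$ consists of Dirac indices, and on these $O_\gamma$ vanishes when $\gamma$ has no fixed point in $X$ [BM, WW, GHW].

**(F4)** A properly supported invariant parametrix represents $\operatorname{Ind}_G(D_W)$ as $[p_0]-[q_0]$. Here $p_0,q_0$ are idempotents, $q_0$ is a scalar matrix, and $p_0-q_0\in M_k(\mathcal H)$ [CM]. Also
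$$\sum_\pi m_\Gamma(\pi)\pi_*(\operatorname{Ind}_GD_W)=\operatorname{ind}D_{W,\Gamma},$$
and this sum is finite ([Mo], [MSW, Corollary 4.3]).

**(F5)** If $e_K$ is normalized Haar measure on $K$, then $\|\lambda(e_K\delta_ge_K)\|=\Xi(g)$ [He].

In rank one we also use the following observation. Let $\omega(\pi)\in\mathbb R$ be the Casimir eigenvalue of $\pi\in\widehat G$.

**Lemma 1.** *Let $G$ be simple of real rank one. On the set of non-tempered $\pi\in\widehat G$ with $\pi(e)\neq0$, the function $\omega$ is bounded and has finite fibres.*

*Proof.* Let $P=MAN$ be a minimal parabolic subgroup. Such a $\pi$ is the Langlands quotient of a principal series with parameters $\sigma\in\widehat M$ and $s$, where $\operatorname{Re}s>0$. By Frobenius reciprocity, $\sigma$ lies in a finite set.

We have $\omega(\pi)=s^2+c_\sigma$ with $c_\sigma$ real, so $s>0$. Hence $\omega$ is bounded below, and the pair $(\sigma,\omega(\pi))$ determines $\pi$.

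The Casimir of $G$ is that of $K$ plus a sum of squares of elements of $\mathfrak g$. These act by skew-symmetric operators, so $\omega$ is bounded above on a given $K$-type. ∎

## 3. Convergence of the test functions

Fix a representative $b$ of $x$. Since $(2b-1)^2=1-4d$, we have $\|b-\frac12\|\le1$ and
$$p-q=\tfrac12+(b-\tfrac12)(1-4d)^{-1/2}-q=u+\sum_{j\ge1}F_j .\tag{4}$$
This is the classical series for correcting an approximate idempotent.

**Lemma 2.** *Let $\Pi$ be a direct sum of irreducible unitary representations, such that $\Pi(\mathcal H_e)$ consists of trace class operators. Then $S_\Pi(x)=\sum_\pi[\Pi:\pi]\,\pi_*(x)$ is a finite sum, and for $n\ge1$,*
$$|S_\Pi(x)-\operatorname{Tr}\Pi(f_n)|\le64\cdot2^{-n}\,\|\Pi(d)\|_{HS}^2 .$$

*Proof.* For $j\ge2$ the trace norm of $\Pi(F_j)$ is at most $4^j8^{2-j}\|\Pi(d)\|_{HS}^2$. So after applying $\Pi$, the series (4) converges in trace norm, with the stated bound on its tail.

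When the difference of two projections is trace class, its trace is their relative index. Hence $\operatorname{Tr}(\pi(p)-q)=\pi_*(x)$ for each summand $\pi$. Summing gives $\operatorname{Tr}(\Pi(p)-q)=S_\Pi(x)$. This is an absolutely convergent sum of integers, so it is finite. ∎

**Lemma 3.** *For every tempered trace $T$, we have $T(f_n)\to T_*(\lambda_*x)$.*

*Proof.* We first show that for $\alpha,\beta\in C_c(G)$ and $w\in L^2(G)$,
$$|(\alpha*w*\beta)(g)|\le C_{\alpha,\beta}\,\Xi(g)\,\|w\|_2 .\tag{5}$$
Choose a bi-$K$-invariant $\phi\in C_c(G)$, invariant under inversion, with $\phi\ge|\alpha|,|\beta|$. The left side of (5) is at most $\langle|w|,\phi*\delta_g*\phi\rangle$. By (F5), $\|\phi*\delta_g*\phi\|_2\le\|\phi\|_1\,\Xi(g)\,\|\phi\|_2$. This proves (5).

For $j\ge3$ write $F_j=\binom{2j}{j}\,d*w_j*d$, where $w_j=(b-\frac12)d^{\,j-2}$. Then $\|w_j\|_2\le8^{3-j}\|d\|_2$. Derivatives fall on the two outer factors, so (5) gives
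$$|Y_1*F_j*Y_2|\le C_{Y_1,Y_2}\,2^{-j}\,\Xi .$$
Since $F_j$ is supported in $\{|g|\le(2j+1)r_0\}$, each Schwartz seminorm of $F_j$ is $O(j^N2^{-j})$ for some $N$. Thus (4) converges to $\lambda(p)-q$ in $M_k(e\mathcal C(G)e)$. Now apply $T\circ\operatorname{tr}$. ∎

## 4. The tempered part of the trace formula

If $\Gamma$ is uniform, let $V=L^2(\Gamma\backslash G)$. If $\Gamma$ is non-uniform and $G$ is simple of rank one, let $V$ be the closed span of the non-tempered irreducible subrepresentations of $L^2(\Gamma\backslash G)$. Write $R_V$ for the representation on $V$, and put
$$H(f)=\sum_{(\gamma):\ \ell(\gamma)>0}v_\gamma O_\gamma(f),\qquad \mathcal E(f)=\operatorname{Tr}R_V(f)-H(f).$$

**Proposition 4.** *The operator $R_V(f)$ is trace class for every $f\in\mathcal H$, and $\mathcal E$ is a tempered trace.*

If $\Gamma$ is uniform, the ordinary Selberg trace formula gives
$$\mathcal E=\sum_{(\gamma)\text{ of finite order}}v_\gamma O_\gamma .\tag{6}$$
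This sum is finite, so (F2) proves the proposition.

The rest of this section treats the non-uniform case. The statement is closely related to Hoffmann's invariant trace formula [Ho]. We give a direct proof by truncation, using two classical inputs.

*Reduction theory* [GR]. There is a $\Gamma$-invariant family of open horoballs with disjoint closures, centred at the parabolic fixed points and forming finitely many orbits. The group $\Gamma$ acts cocompactly on their complement $X_0$. The stabilizer of each horoball acts cocompactly on its boundary, and its elements have $\ell(\gamma)=0$.

Let $X_T$ be the closed $T$-neighbourhood of $X_0$. Put $\Omega_T=\{\Gamma y:yo\in X_T\}$, and let $1_T$ be multiplication by the indicator of this compact set.

*Spectral theory* [Wa]. The continuous spectrum is tempered. On a fixed $K$-type, the discrete spectrum has finitely many Casimir eigenvalues, counted with multiplicity, in each bounded interval. In a cusp, an automorphic form differs from its constant term by a rapidly decreasing function, and the constant term is an exponential polynomial in the depth.

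It follows that $V^\perp$ is tempered. By Lemma 1, $eV$ is finite-dimensional, so $R_V(f)$ has finite rank for $f\in\mathcal H_e$. The elements of $eV$ are square-integrable automorphic forms. Therefore an orthonormal basis $\phi_i$ of $eV$ satisfies
$$\|(1-1_T)\phi_i\|_2\le Ce^{-\delta T}\quad\text{for some }\delta>0.\tag{7}$$

Below, $f\in C_c(G)$ is supported in $\{|g|\le r\}$, and $K_f(y)=\sum_{\gamma\in\Gamma}f(y^{-1}\gamma y)$. Constants are independent of $f$, $r$ and $T$.

**Step 1: elements with $\ell(\gamma)>0$.** Such an element moves every horoball of the family off itself. So $d(w,\gamma w)\le r$ implies $w\in X_r$. Hence $H(f)$ is a finite sum, and unfolding gives, for $T\ge r$,
$$\int_{\Omega_T}K_f=H(f)+\int_{\Omega_T}\sum_{\ell(\gamma)=0}f(y^{-1}\gamma y)\,dy .\tag{8}$$
Both $H$ and $\operatorname{Tr}R_V$ kill commutators, so only the continuity of $\mathcal E$ remains to be proved.

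**Step 2: elements with $\ell(\gamma)=0$.** We claim that, for some $L$,
$$\int_{\Omega_T}\sum_{\ell(\gamma)=0}|f(y^{-1}\gamma y)|\,dy\le C(1+T+r)^L\sup(|f|/\Xi).\tag{9}$$

*Parabolic elements.* Each one fixes a unique cusp. So we may unfold to finitely many quotients $\Gamma_P\backslash X$, where $P=MAN$ and $\Gamma_P=\Gamma\cap P\subset MN$.

Scale the metric so that the shortest restricted root has length $1$. Write $w=na_to$, with $a_t$ moving at unit speed towards the cusp. The volume element is $e^{-2\rho t}\,dn\,dt$, and $w\in X_T$ forces $t\le T+C$. Choose a homogeneous gauge $\|\cdot\|$ on $N$. Its ball of radius $a$ has volume $ca^{2\rho}$, and
$$\|a_tna_{-t}\|=e^t\|n\|,\qquad e^{|n|}\asymp1+\|n\|^2 .$$

The group $\Gamma_P$ acts properly and cocompactly on $N\cong No$; write this action as $\gamma\cdot n$. Let $n$ range over a compact fundamental set. If $\gamma\in\Gamma_P$ is parabolic and $d(w,\gamma w)\le s$, then
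$$0<c\le\|n^{-1}(\gamma\cdot n)\|\le Ce^{t+s/2}.$$
There are $O(e^{2\rho t+\rho s})$ such elements, and none if $t<-s/2-C'$. Integrating gives
$$\int_{\Omega_T}\#\{\gamma\text{ parabolic}:|y^{-1}\gamma y|\le s\}\,dy\le C(1+T+s)e^{\rho s}.$$
Now use Harish-Chandra's bound $\Xi(g)\le C(1+|g|)e^{-\rho|g|}$ and sum over shells of width one. This proves (9) for the parabolic elements.

*Elliptic elements.* Let $\gamma$ have finite order, with fixed set $Z\subset X$. If $Z$ meets a horoball $B$ of the family, then $\gamma$ preserves $B$. In that case $Z\cap B$ is the union of the geodesic rays from $Z\cap\partial B$ to the centre of $B$. In particular $Z$ always meets $X_0$, so there are only finitely many elliptic conjugacy classes. Fix one.

Since $\Gamma$ acts properly and cocompactly on $X_0$, the centralizer $\Gamma_\gamma$ acts cocompactly on $Z\cap X_0$. The flow towards a cusp contracts horospheres. Therefore
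$$\operatorname{vol}\big(\Gamma_\gamma\backslash(Z\cap X_T)\big)\le C(1+T).$$

The group $G_\gamma$ acts properly and transitively on $Z$. Convexity of the displacement function gives $d(w,Z)\le C(1+d(w,\gamma w))$. So if $|y^{-1}\gamma y|\le r$, $z\in G_\gamma$ and $zyo\in X_T$, then the projection of $zyo$ to $Z$ lies in $X_{T+C(1+r)}$. For fixed $y$, the set of such $z$ thus has volume $O(1+T+r)$ in $\Gamma_\gamma\backslash G_\gamma$.

The class of $\gamma$ therefore contributes at most $C(1+T+r)\,O_\gamma(|f|)$. By (F2), this completes the proof of (9).

**Step 3: the spectral estimate.** For fixed $\alpha\in C_c(G)$, (8) and (9) give
$$\|1_TR(\alpha)\|_{HS}^2=\int_{\Omega_T}K_{\alpha*\alpha^*}\le C_\alpha(1+T)^L .$$
Choose a self-adjoint elliptic $\Delta\in U(\mathfrak g)$ of order greater than $\dim G$. A parametrix expresses the Dirac mass at the identity as $\alpha_0+\alpha_1*\Delta$, with $\alpha_0,\alpha_1\in C_c(G)$. So for $f\in\mathcal H_e$,
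$$f=\sum_{i,j\in\{0,1\}}\alpha_i*(\Delta^i*f*\Delta^j)*\alpha_j^* .$$
Thus $1_TR(f)1_T$ is trace class, with trace $\int_{\Omega_T}K_f$.

Let $Q$ be the projection onto $V^\perp$. Since $V^\perp$ is tempered,
$$|\operatorname{Tr}(1_TR(f)Q1_T)|\le C(1+T)^L\sum_{i,j}\|\lambda(\Delta^i*f*\Delta^j)\|.\tag{10}$$
By (F1), the sum on the right is a continuous Schwartz seminorm. On $V$, estimate (7) gives
$$\begin{aligned}\big|\operatorname{Tr}R_V(f)-\operatorname{Tr}\big(1_TR(f)(1-Q)1_T\big)\big|&\le\|f\|_1\sum_i\|(1-1_T)\phi_i\|_2\\&\le Ce^{2\rho r-\delta T}\|f\|_\infty .\end{aligned}\tag{11}$$

Take $T=(1+2\rho/\delta)r$ and combine (8)–(11). We obtain a continuous Schwartz seminorm $\nu$ such that
$$|\mathcal E(f)|\le(1+r)^L\,\nu(f)\tag{12}$$
for all $f\in\mathcal H_e$ supported in $\{|g|\le r\}$.

**Step 4: removing the dependence on the support.** Let $\phi\in C_c^\infty(G)$ be bi-$K$-invariant with integral $1$, and put $\chi_j=\phi*1_{\{j\le|g|<j+1\}}*\phi$. These functions are bi-$K$-invariant and sum to $1$. Their left and right derivatives are bounded uniformly in $j$, and $|g|=j+O(1)$ on the support of $\chi_j$.

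So $\chi_jf\in\mathcal H_e$, and $\nu(\chi_jf)\le(1+j)^{-L-2}\nu'(f)$ for another Schwartz seminorm $\nu'$. Applying (12) to each $\chi_jf$ and summing gives $|\mathcal E(f)|\le C\nu'(f)$. ∎

## 5. Proof of Theorem A

By Lemmas 2 and 3 and Proposition 4, the sequence $H(f_n)=\operatorname{Tr}R_V(f_n)-\mathcal E(f_n)$ converges, and
$$\Lambda_\Gamma(x)=S_{R_V}(x)-\mathcal E_*(\lambda_*x).\tag{13}$$
So $\Lambda_\Gamma(x)$ depends only on $x$, and is additive in $x$.

Let $x_0=\operatorname{Ind}_G(D_W)$, and put $h=\operatorname{tr}(p_0-q_0)\in\mathcal H$ as in (F4). Then $S_{R_V}(x_0)=\operatorname{Tr}R_V(h)$ and $\mathcal E_*(\lambda_*x_0)=\mathcal E(h)$. Hence $\Lambda_\Gamma(x_0)=H(h)$. This is a finite sum of terms $v_\gamma(O_\gamma)_*(\lambda_*x_0)$, and each vanishes by (F3).

Next, $\lambda_*x_\infty=0$, so $\pi_*(x_\infty)=0$ for every tempered $\pi$. Therefore (13) gives
$$\Lambda_\Gamma(x)=\Lambda_\Gamma(x_\infty)=\sum_\pi m_\Gamma(\pi)\pi_*(x_\infty)\in\mathbb Z.\tag{14}$$
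Adding the identity in (F4) proves (3).

The termwise convergence in part 1 follows from Lemma 3 and (F3). Part 2 follows from (6), Lemma 3, and (13) applied to $x_0$. For part 3, apply Lemma 2 to $R$, apply the ordinary trace formula to $f_n$, and use
$$\|R(d)\|_{HS}^2=\int_{\Gamma\backslash G}\sum_{\gamma\in\Gamma}(\operatorname{tr}d^2)(y^{-1}\gamma y)\,dy\le\|\operatorname{tr}d^2\|_\infty\,N_\Gamma .\qquad∎$$

## 6. Proof of Theorem B

In this section $G$ is simple of real rank one, and $P$ is a minimal parabolic subgroup. Since $P$ is amenable, $G$ and $\Gamma$ act amenably on $G/P$. So their full and reduced crossed products with $C(G/P)$ coincide.

The plan is to pair $\operatorname{res}(x)$ with the infinite-dimensional representations $\pi|_\Gamma$, $\pi\in\widehat G$, in place of the trivial representation.

### 6.1 The restriction map

Let $E$ be the Mackey–Rieffel module [MSW, §4.3]. It is a Hilbert $C^*\Gamma$-module with a left action of $C^*G$. By Rieffel's imprimitivity theorem, $\mathbb K(E)=C_0(\Gamma\backslash G)\rtimes G$. For a unitary representation $\chi$ of $\Gamma$, we have $E\otimes_\chi H_\chi=\operatorname{Ind}_\Gamma^G\chi$.

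**Lemma 5.** *The ideal $I_G$ acts on $E$ by elements of $\mathbb K(EI_\Gamma)$.*

*Proof.* On each cusp end of $\Gamma\backslash G$, with parabolic subgroup $P_i$, there is a map $\Gamma_{P_i}g\mapsto P_ig$. Let $\mathcal A\subset C_b(\Gamma\backslash G)$ be the closure of the functions which, far out in each end, are pulled back from $C(P_i\backslash G)$.

Right translation by $g$ commutes with these maps and changes depth by at most $|g|$. So $\mathcal A$ is a unital $G$-$C^*$-algebra, and
$$\mathcal A/C_0(\Gamma\backslash G)=\bigoplus_iC(P_i\backslash G).$$
By amenability, the map $C^*G\to\bigoplus_iC(P_i\backslash G)\rtimes G$ kills $I_G$. Full crossed products are exact, so the image of $I_G$ in $\mathcal A\rtimes G$ lies in $C_0(\Gamma\backslash G)\rtimes G=\mathbb K(E)$. If $\Gamma$ is uniform there are no ends, and this is immediate.

By the Rieffel correspondence, $\mathbb K(EI_\Gamma)$ is the kernel of the action of $\mathbb K(E)$ on $E\otimes_\lambda\ell^2\Gamma=L^2(G)$. The ideal $I_G$ acts there as zero. ∎

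We obtain a map $\operatorname{res}_I:K_0(I_G)\to K_0(I_\Gamma)$. Define $\operatorname{res}$ as its composite with $K_0(I_\Gamma)\to K_0(C^*\Gamma)$. For uniform $\Gamma$ this agrees with the map of [MSW].

Suppose that $\chi(I_\Gamma)$ consists of compact operators. By Lemma 5, $I_G$ then acts compactly on $\operatorname{Ind}_\Gamma^G\chi$. Its essential subspace is therefore a direct sum of non-tempered irreducible representations of $G$, with finite multiplicities. Associativity of the tensor product gives, for $x\in K_0(I_G)$,
$$\chi_*(\operatorname{res}_Ix)=\sum_{\pi'\text{ non-tempered}}[\operatorname{Ind}_\Gamma^G\chi:\pi']\ \pi'_*(x).\tag{15}$$
The sum is finite, because the image of $I_G$ is a $c_0$-sum of algebras of compact operators. Taking $\chi=\mathbf 1$ and using (14) gives $\mathbf 1_*\circ\operatorname{res}=\Lambda_\Gamma$.

### 6.2 Restrictions to $\Gamma$ are tempered modulo compact operators

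**Lemma 6.** *For every $\pi\in\widehat G$, the representation $\pi|_\Gamma$ maps $I_\Gamma$ into $\mathbb K(H_\pi)$.*

*Proof.* We may assume that $\pi$ is infinite-dimensional. Let $\Psi$ be the closure, in the multiplier algebra of the full algebra $C^*G$, of the invariant classical pseudodifferential operators of order $0$ with compactly supported convolution kernel. Operators of negative order lie in $C^*G$. The principal symbol gives an exact sequence
$$0\to C^*G\to\Psi\to C(S)\to0,$$
where $S$ is the space of rays in $\mathfrak g^*$ ([DS, Proposition 3.4 and Theorem 3.5]; see also [Na]).

Since $\pi(C^*G)=\mathbb K(H_\pi)$, we obtain a unital homomorphism $\kappa$ from $C(S)$ to the Calkin algebra of $H_\pi$. Conjugation by $g\in G$ preserves $\Psi$ and acts on symbols by the coadjoint action. So $\kappa$ and $\pi|_\Gamma$ form a covariant pair in the Calkin algebra.

We claim that $\kappa$ is supported on the nilpotent rays. Identify $S$ with a unit sphere, and let $h$ be an invariant homogeneous polynomial on $\mathfrak g^*$ of degree $m>0$. Symmetrization gives a central element $z\in U(\mathfrak g)$ with principal symbol $h$. Choose an operator $B$ of order $-m$ with principal symbol $|\xi|^{-m}$.

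Then $zB\in\Psi$ has symbol $h|_S$. Since $z$ acts by a scalar, $\pi(zB)$ is a multiple of the compact operator $\pi(B)$. Hence $\kappa(h|_S)=0$. The common zeros of these polynomials are the nilpotent elements of $\mathfrak g^*\cong\mathfrak g$. So $\kappa$ factors through $C(S_{\rm nil})$, where $S_{\rm nil}$ is the compact set of nilpotent rays.

In real rank one, the one-parameter group generated by a nonzero nilpotent element fixes exactly one point of $G/P$. This defines an equivariant map $S_{\rm nil}\to G/P$. Its graph is closed, so it is continuous.

Composing with $\kappa$ gives a unital covariant representation of $(C(G/P),\Gamma)$ in the Calkin algebra. By amenability it factors through $C(G/P)\rtimes_r\Gamma$. Its restriction to $C^*\Gamma$ therefore factors through $C_r^*\Gamma$, and kills $I_\Gamma$. ∎

### 6.3 Irreducible representations detect non-tempered classes

**Lemma 7.** *If $x\in K_0(I_G)$ is nonzero, then $\pi_*(x)\ne0$ for some non-tempered $\pi\in\widehat G$.*

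*Proof.* We have $K_0(I_G)=\varinjlim_eK_0(eI_Ge)$. So $x$ comes from a nonzero class $x'\in K_0(B)$, where $B=eI_Ge$ for some $e$. The irreducible representations of $B$ are the finite-dimensional spaces $\pi(e)H_\pi\ne0$, with $\pi$ non-tempered.

The function $\omega$ is continuous on $\widehat G$ [BD]. By Lemma 1 and the Dauns–Hofmann theorem, it makes $B$ a $C(J)$-algebra for a compact interval $J$. By Lemma 1 again, each fibre $B_t$ has finitely many irreducible representations. So $B_t$ is finite-dimensional, and $K_1(B_t)=0$.

We now use the standard bisection argument for algebras over an interval. Cut $J$ at its midpoint $t$ into closed halves $J'$ and $J''$. Then $B$ is the pullback of its quotients $B_{J'}$ and $B_{J''}$ over $B_t$. Since $K_1(B_t)=0$, the Mayer–Vietoris sequence shows that
$$K_0(B)\to K_0(B_{J'})\oplus K_0(B_{J''})$$
is injective. So $x'$ remains nonzero over one of the halves.

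Repeating this gives nested intervals $J_i$, shrinking to a point $t_0$, over each of which $x'$ is nonzero. Since $B_{t_0}=\varinjlim B_{J_i}$, continuity of K-theory shows that $x'$ is nonzero in $K_0(B_{t_0})$. Some irreducible representation of the finite-dimensional algebra $B_{t_0}$ therefore detects it. ∎

### 6.4 Injectivity

If $G$ does not have property (T), it is locally isomorphic to $SO(n,1)$ or $SU(n,1)$. It is then K-amenable [Ka1, JK], so $K_0(I_G)=0$.

Suppose that $G$ has property (T). We use two theorems.

- Lattices in rank one groups satisfy the Baum–Connes conjecture ([La] if uniform, [CR] in general). So $K_1(C^*\Gamma)\to K_1(C_r^*\Gamma)$ is onto, and hence $K_0(I_\Gamma)\to K_0(C^*\Gamma)$ is injective.
- There is an integer $m$ such that, for every unitary representation of $G$ without nonzero invariant vectors, the $m$-th tensor power is tempered [Co].

Let $x\in K_0(I_G)$ satisfy $\operatorname{res}(x)=0$. By the first theorem, $\operatorname{res}_I(x)=0$. Write $L^2(\Gamma\backslash G)=\mathbb C\oplus L^2_0$. As in the work of Cowling and Steger [CS], we use the decomposition
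$$\operatorname{Ind}_\Gamma^G(\pi|_\Gamma)=\pi\oplus(\pi\otimes L_0^2).$$
By Lemma 6, formula (15) applies to $\chi=\pi|_\Gamma$. For every non-tempered $\pi\in\widehat G$ it gives
$$\pi_*(x)=-\sum_{\pi'\text{ non-tempered}}[\pi\otimes L^2_0:\pi']\ \pi'_*(x).\tag{16}$$

Suppose that $x\ne0$. Lemma 7 gives a non-tempered $\pi_0$ with $(\pi_0)_*(x)\neq0$. By (16), there is a non-tempered $\pi_1\subset\pi_0\otimes L_0^2$ with $(\pi_1)_*(x)\ne0$. After $m$ such steps we have a non-tempered representation
$$\pi_m\subset\pi_0\otimes(L_0^2)^{\otimes m}.$$
The right side is tempered, by the second theorem and Fell absorption. This is a contradiction, so $x=0$. ∎

## 7. Proof of Corollary C

**Part 1.** By [MSW, Theorem 4.16], $\operatorname{res}(\operatorname{Ind}_GD_W)=\iota_*(y_0)$, where $y_0$ is the $\ell^1$-index of $D_W$. So $\operatorname{res}(x_\infty)=0$ implies (H).

Conversely, assume (H). Then $\iota_*(y-y_0)=\operatorname{res}(x_\infty)$. This class maps to zero in $K_0(C_r^*\Gamma)$, because the uniform case of Lemma 5 holds in every rank.

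The map $K_0(\ell^1\Gamma)\to K_0(C^*_r\Gamma)$ is injective. Indeed, for discrete subgroups of $G$ the $\ell^1$ assembly map is bijective [La], and the reduced assembly map is injective [Ka2]. So $y=y_0$ and $\operatorname{res}(x_\infty)=0$.

In that case $\Lambda_\Gamma(x)=\mathbf 1_*\operatorname{res}(x_\infty)=0$, and $\sum_{(\gamma)}\tau_{\gamma,*}(y_0)=\operatorname{ind}D_{W,\Gamma}$ by [WW]. Thus (3) becomes (1).

**Part 2.** The first assertion follows from part 1 and Theorem B.

For $G=Sp(n,1)$ with $n\ge3$, consider the cohomological representations attached to a $\theta$-stable parabolic subalgebra with Levi subgroup $U(1)\times Sp(n-1,1)$. As the character of $U(1)$ varies they form an infinite family. They are non-tempered, and they are isolated in $\widehat G$ by Vogan's criterion [Vo]. Each contributes a direct summand $\mathbb K(H_\pi)$ to $I_G$. So $K_0(I_G)$ has infinite rank.

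**Part 3.** If $G$ does not have property (T), then $K_0(I_G)=0$ as in §6.4, and $\Lambda_\Gamma=0$. If it does, the class $x$ of the Kazhdan projection lies in $K_0(I_G)$. Then (14) gives $\Lambda_\Gamma(x)=m_\Gamma(\mathbf 1)=1$. ∎

Finally, let $\Gamma$ be a uniform lattice in $Sp(n,1)$, $n\ge2$, and let $x$ be the Kazhdan class. The group $\Gamma$ is hyperbolic. Puschnigg's extensions of the traces $\tau_\gamma$ [Pu], which are invoked in [MSW, Remark 4.14], are defined on a subalgebra of $C^*_r\Gamma$. They therefore all vanish on $\operatorname{res}(x)$. Without the term $\Lambda_\Gamma(x)$, the trace formula for this class would read $1=0$.
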